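# Exact rules of deterministic uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a time series produced by delayed feedback looks deterministic depends on which samples are used for forecasting. We classify all choices of samples for the maps $x_n=cx_{n-1}+g(x_{n-\eta})$ with any coupling $c\ne0$ and any nonmonotone analytic feedback $g$, the Mackey-Glass map included. Samples are functionally independent exactly when they obey a *triangle rule*. It follows that the low-dimensional deterministic subspaces known at $c=0$ survive no coupling: for every lag and prediction time, the minimal dimension is $\eta$. At weak coupling the remaining uncertainty is of order $|c|^\nu$, with $\nu$ given by a *parking rule*. For a class of expanding feedbacks and lags dividing the delay, we prove this law in the stationary state, with constants independent of the delay.

---

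Much of nonlinear time series analysis rests on the method of delays, in which a few samples of one variable stand in for the state of the system. The embedding theorems [1,2] say how many samples suffice. Barański, Gutman and Śpiewak showed that the threshold for almost sure prediction is the Hausdorff dimension of the invariant measure [3], and related bounds now exist for the false nearest neighbours algorithm [4]. All these results concern a *typical* measurement function. They say nothing about a particular one, such as the variable recorded in an experiment.

In systems with delayed feedback that variable is far from typical. In 1998 Hegger *et al.* showed that two short windows separated by the delay suffice for forecasting, however large the dimension of the attractor [5,6]. In the closely related coupled map lattices, samples arranged in a pyramid are tied together by the equations of motion [7], and weakly coupled degrees of freedom appear only on scales that shrink as powers of the coupling [8]. These studies exhibit particular relations among samples. They do not tell whether there are others.

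Telenczuk, Latka and West [9] examined the Mackey-Glass map (MGM),

$$x_n=c\,x_{n-1}+g(x_{n-\eta}),\qquad \eta\ge2, \tag{1}$$

with $c=1-b$ and $g(x)=ax/(1+x^{10})$. They took $\eta=6$ and neglected the coupling $c$. The vector $(x_n,x_{n-2},x_{n-4})$ then determines its own value two steps later, but not one step later, and they called the corresponding subspaces deterministic and nondeterministic. They stated that the picture persists for weak and moderate coupling, and left strong coupling open. Here we treat every set of samples, every prediction time, every delay and every $c\neq0$. We then determine the size of the error when exact prediction fails.

Until further notice, $g:\mathbb R\to\mathbb R$ is any real-analytic function that is not monotone. Each $x_n$ is an analytic function of $c$ and of the initial state $\mathbf z=(x_0,\dots,x_{\eta-1})$. The state map $T\mathbf z=(x_1,\dots,x_\eta)$ has Jacobian $\pm g'(x_0)$. For a finite set $A$ of nonnegative times we write

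$$x_A=(x_n)_{n\in A},\qquad \omega_A=\bigwedge_{n\in A}dx_n ,$$

with differentials taken in $\mathbf z$. We shall often use the fact that a nonzero analytic function vanishes only on a Lebesgue null set.

We say that a finite set $S$ *determines* a time $t$ if $x_t$ is an analytic function of $x_S$ near almost every $\mathbf z$. It *misses* $t$ if, for every Borel predictor $F$, the equality $x_t=F(x_S)$ holds only on a null set. The subspace $S$ is *deterministic* for prediction time $s$ if it determines every time in $S+s$. This asks for less than the single global propagator of [9], so our negative results cover that notion too. The usual embedding with dimension $m$ and lag $J$ corresponds to

$$S=\{n,\,n-J,\dots,n-(m-1)J\}. \tag{2}$$

Let us arrange the series in rows of length $\eta$, as in the space-time representation of delayed systems [10]. Each sample then has one parent in its own row and one in the preceding row. A time $v$ and its nearest ancestors form a *triangle* of size $k$,

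$$\Delta_k(v)=\{v-i-j\eta:\ i,j\ge0,\ i+j<k\}.$$

We call $A$ *sparse* if

$$|A|\le\eta\quad\text{and}\quad |A\cap\Delta_k(v)|\le k\ \text{ for all } v\in\mathbb Z,\ k\ge1. \tag{3}$$

**Theorem 1 (triangle rule).** *Let $c\ne0$. Then $\omega_A\not\equiv0$ if and only if $A$ is sparse. Moreover, let $B$ be a maximal sparse subset of $S$ and let $t\notin S$. If $B\cup\{t\}$ is sparse, then $S$ misses $t$. Otherwise $S$ determines $t$.*

The planar form of (3) was introduced by Ardila and Billey in their study of generic flag arrangements [11]. Related independence problems over finite alphabets are studied in [12]. In (1), however, the rows wind around a cylinder and the coefficients $g'(x_n)$ cannot be chosen freely.

The second point matters, because the rule is false for linear feedback. If $g(x)=qx$, the identity $(Y+Z)^3=Y^3+Z^3+3YZ(Y+Z)$ gives

$$x_n=c^3x_{n-3}+3cq\,x_{n-\eta-1}+q^3x_{n-3\eta},$$

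although these four times form a sparse set for $\eta\ge4$. We shall see that a single fold in $g$ removes all such accidental relations.

We begin with the combinatorics. Let $B$ be sparse with $|B|<\eta$. A time $u$ is *blocked* by $B$ if it lies in a triangle of some size $k$ that contains $k$ points of $B$. Equivalently, either $u\in B$ or $B\cup\{u\}$ is not sparse. The next proof adapts the merging of saturated triangles from [11].

**Lemma 1.** *If $t\notin B$ and $A=B\cup\{t\}$ is sparse, then $t-1$ and $t-\eta$ are not both blocked by $B$.*

*Proof.* Unroll the cylinder by $\pi(i,j)=t-i-j\eta$. A planar triangle is a set $\{i\ge\alpha,\ j\ge\beta,\ i+j<\gamma\}\subset\mathbb Z^2$, of size $k=\gamma-\alpha-\beta\ge0$.

Such a triangle contains at most $k$ points of $\pi^{-1}(A)$. For $k\le\eta$ this follows from (3), since $\pi$ is injective on any $\eta$ consecutive columns. For $k>\eta$, the first $\eta$ columns hold at most $|A|\le\eta$ points and the rest is a triangle of size $k-\eta$, so induction applies.

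Suppose both times are blocked. Then there are planar triangles $D_1\ni(1,0)$ and $D_2\ni(0,1)$, of sizes $k_1$ and $k_2$, containing $k_1$ and $k_2$ points of $\pi^{-1}(B)$. Their intersection has parameters $(\max\alpha,\max\beta,\min\gamma)$. Its size $k_\cap$ is nonnegative, because both maxima are at most 1 and $\min\gamma\ge2$.

The triangle with parameters $(\min\alpha,\min\beta,\max\gamma)$ has size $k_1+k_2-k_\cap$. It contains $D_1\cup D_2$, and hence at least $k_1+k_2-k_\cap$ points of $\pi^{-1}(B)$. It also contains $(0,0)\in\pi^{-1}(t)$, which is one point too many. ∎

Next we use the fold. A polynomial is *multilinear* if it has degree at most one in each variable.

**Lemma 2.** *Let $c$ be any real number, zero included. If $P(Q_0,\dots,Q_N)$ is a nonzero multilinear polynomial, then $P(g'(x_0),\dots,g'(x_N))$ is not identically zero in $\mathbf z$.*

*Proof.* Being analytic and not monotone, $g$ has a strict local extremum. Hence there is an open interval $I$ on which $g'>0$, such that every $x\in I$ has a partner $\tilde x$ with $g(\tilde x)=g(x)$ and $g'(\tilde x)<0$.

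We use induction on the number of variables, the case of a constant being trivial. Write $P=P_0+Q_0P_1$, where $P_0$ and $P_1$ do not involve $Q_0$, and suppose the substituted $P$ vanishes identically. Replacing $x_0\in I$ by its partner changes $g'(x_0)$ but leaves every $x_n$ with $n\ge1$ unchanged. Therefore

$$P_i\big(g'(x_1),\dots,g'(x_N)\big)=0,\qquad i=0,1,$$

on $I\times\mathbb R^{\eta-1}$. The image of this set under $T$ is open. So $P_i(g'(x_0),\dots,g'(x_{N-1}))$ vanishes on an open set, and hence everywhere. By induction $P_0=P_1=0$. ∎

*Proof of Theorem 1.* We have $\omega_{A+1}=T^*\omega_A$, and $T$ is a local diffeomorphism almost everywhere. Thus the property $\omega_A\equiv0$, like sparseness, is invariant under shifts of $A$.

If $|A|>\eta$, then $\omega_A\equiv0$. If $\Delta_k(v)$ holds more than $k$ points of $A$, shift so that the triangle contains no negative time. By (1), all its samples are functions of the $k$ samples with $i+j=k-1$. Again $\omega_A\equiv0$.

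For the converse we replace the derivatives $g'(x_j)$ by indeterminates $Q_j$. Let $e_0,\dots,e_{\eta-1}$ be the standard basis, and set

$$e_n=c\,e_{n-1}+Q_{n-\eta}\,e_{n-\eta},\qquad \Omega_A=\bigwedge_{n\in A}e_n .$$

The substitution $Q_j=g'(x_j)$ turns $\Omega_A$ into $\omega_A$. If $\max A<\eta$, then $\Omega_A$ is a nonzero constant. Otherwise put $t=\max A$ and $B=A\setminus\{t\}$, so that

$$\Omega_A=c\;\Omega_B\wedge e_{t-1}+Q_{t-\eta}\;\Omega_B\wedge e_{t-\eta}. \tag{4}$$

The two exterior products on the right involve only the $Q_j$ with $j<t-\eta$. Hence the two terms have no monomial in common, and by induction on $t$ all coefficients of $\Omega_A$ are multilinear.

If $A$ is sparse, Lemma 1 shows that $B\cup\{t-1\}$ or $B\cup\{t-\eta\}$ is a sparse set of $|A|$ elements. By induction on $t$, one term of (4) is nonzero at the given $c\ne0$. Thus $\Omega_A\ne0$, and Lemma 2 gives $\omega_A\not\equiv0$.

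Finally, let $B$ be a maximal sparse subset of $S$. Near almost every $\mathbf z$, the functions $x_B$ can be completed to local coordinates. Any $x_u$ for which $B\cup\{u\}$ is not sparse then depends locally on $x_B$ alone. This applies to all $u\in S\setminus B$, and it proves the last assertion of the theorem.

If instead $B\cup\{t\}$ is sparse, we may take $x_t$ as one of the remaining coordinates. Within a coordinate box, the set $\{x_t=F(x_S)\}$ meets each line in the $x_t$ direction at most once, so it is null by Fubini's theorem. Countably many boxes cover almost all states. ∎

We can now list all deterministic subspaces.

**Theorem 2.** *Let $c\ne0$ and $s\ge1$. A nonempty set $S$ is deterministic for prediction time $s$ if and only if it contains a sparse set of $\eta$ times. The embedding (2) is deterministic if and only if $m\ge\eta$, whatever $J$ and $s$ are.*

*Proof.* By Theorem 1, $S$ determines $t$ exactly when $dx_t$ lies in the span of $dx_S$ almost everywhere. This relation is transitive and shift invariant. A sparse set of $\eta$ times determines every time.

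Conversely, a deterministic $S$ determines $S+js$ for all $j\ge1$, and thus infinitely many times. Suppose a maximal sparse subset $B$ has fewer than $\eta$ elements. Then every determined time is blocked by $B$ and lies within distance $\eta^2$ of $B$, a contradiction.

Let $r$ be the largest number for which an $r$-term progression with step $J$ is sparse. This progression determines its next term, so it is deterministic for $s=J$. Hence $r=\eta$, which proves the second statement. ∎

At $c=0$, by contrast, the embedding (2) is deterministic for $s=J$ as soon as $m\ge\eta/\gcd(J,\eta)$. An arbitrarily weak coupling therefore raises the required dimension from 3 to 6 in the example of [9], and from 1 to $\eta$ when $J=\eta$.

Now we ask how much predictability remains. Regard the residues modulo $\eta$ as a ring of parking sites. Each time $u\in A$ in turn drives to site $u$. If that site is taken, it moves on to $u-1,u-2,\dots$ until it finds a free one. This is the linear probing of computer science [13]. For $|A|\le\eta$, let $W(A)$ be the total number of moves.

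Neither $W(A)$ nor the set of occupied sites depends on the order of arrival. Indeed, two consecutive arrivals either head for different free sites or head for the same one. In the latter case one of them continues to the next free site, and it does not matter which.

For $|B|<\eta$, let $\nu_B(t)$ be the number of moves made by $t$ when it arrives after $B$. It depends only on $t$ modulo $\eta$, and

$$\nu_B(t)=\begin{cases}1+\nu_B(t-1)&\text{if site $t$ is taken,}\\ 0&\text{otherwise.}\end{cases} \tag{5}$$

This integer is the exponent of the forecasting error. Since $g^{-1}$ has several branches, we allow the forecaster a finite list of guesses.

**Theorem 3 (parking rule).** *Let $B$ be a maximal sparse subset of $S$, let $t\notin S$ with $B\cup\{t\}$ sparse, and put $\nu=\nu_B(t)$. Let $\mathbf z$ have a density, possibly depending on $c$, that is bounded by a fixed $M$ and supported in a fixed cube. Fix $\delta>0$.*

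*(a) There are $N$ and $C$ such that, for every small $c\ne0$, some predictors $F_1,\dots,F_N$ satisfy*
$$\Pr\Big\{\min_i|x_t-F_i(x_S)|\le C|c|^\nu\Big\}\ge1-\delta .$$

*(b) For every $N$ there is $\epsilon>0$ such that, for every small $c\ne0$, all Borel predictors $F_1,\dots,F_N$ satisfy*
$$\Pr\Big\{\min_i|x_t-F_i(x_S)|\le \epsilon|c|^\nu\Big\}\le\delta .$$

The link with parking is the following fact.

**Lemma 3.** *If $A$ is sparse, then $\omega_A=c^{W(A)}\theta_A$, where $\theta_A$ is analytic in $(\mathbf z,c)$ and is not identically zero at $c=0$.*

*Proof.* By Lemma 2 at $c=0$, it suffices to show that the lowest power of $c$ in $\Omega_A$ is $W(A)$. This holds if $\max A<\eta$, and we proceed by induction using (4).

By Theorem 1 and Lemma 2, the two terms of (4) vanish exactly when $t-1$ and $t-\eta$, respectively, are blocked by $B$. When they do not vanish, their orders in $c$ are

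$$W(B)+1+\nu_B(t-1)\ge W(A)\qquad\text{and}\qquad W(B)+\nu_B(t-\eta)=W(A).$$

The terms cannot cancel, so we are done unless $t-\eta$ is blocked.

In that case $t-\eta=v-i-j\eta$ lies in a triangle $\Delta_k(v)$ holding $k$ points of $B$. The subtriangle $\Delta_{k-i-1}(v-i-1)$ holds at most $k-i-1$ of them. So at least $i+1$ of them start from the sites $v,v-1,\dots,v-i$. They cannot all stop on the first $i$ of these sites, and hence the site $v-i\equiv t$ is taken. The first term is nonzero by Lemma 1, and by (5) its order is exactly $W(A)$. ∎

*Proof of Theorem 3.* List $B\cup\{t\}$ as $t_1,\dots,t_r$ with $t_r=t$, and order exterior products accordingly. Put $A_l=\{t_1,\dots,t_l\}$ and $\nu_l=W(A_l)-W(A_{l-1})$, so that $\nu_r=\nu$. Call $\mathbf z_0$ *regular* if $\theta_{A_l}(\mathbf z_0,0)\ne0$ for all $l$. By Lemma 3, regular points form an open set of full measure.

Near a regular $(\mathbf z_0,0)$ we construct analytic functions $y_l(\mathbf z,c)$ and $\Phi_l$ such that

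$$x_{t_l}=\Phi_l(y_1,\dots,y_{l-1},c)+c^{\nu_l}y_l,\qquad dy_1\wedge\dots\wedge dy_l=\theta_{A_l}. \tag{6}$$

The device is akin to Ziglin's lemma [14]. Suppose $y_1,\dots,y_{l-1}$ have been found. Lemma 3 gives

$$dy_1\wedge\dots\wedge dy_{l-1}\wedge dx_{t_l}=c^{\nu_l}\theta_{A_l}.$$

Complete $y_1,\dots,y_{l-1}$ to local coordinates by suitable components $\xi$ of $\mathbf z-\mathbf z_0$. The last identity shows that $\partial x_{t_l}/\partial\xi$ is divisible by $c^{\nu_l}$. Let $\Phi_l$ be the value of $x_{t_l}$ at $\xi=0$. Then $y_l=(x_{t_l}-\Phi_l)/c^{\nu_l}$ is analytic and satisfies (6).

Now complete $y_1,\dots,y_r$ to coordinates. On a small neighbourhood $U$ of $\mathbf z_0$ these coordinates are bounded, and their Jacobian is bounded away from zero, uniformly for small $c$. For $c\ne0$ the triangular system (6) makes $x_B$ and $(y_1,\dots,y_{r-1})$ functions of each other. By Theorem 1, the other samples of $S$ have zero derivative in the remaining coordinates. If $U$ lies inside a coordinate box, they too are functions of $(y_1,\dots,y_{r-1})$.

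Thus $\Phi_r$ is a predictor whose error on $U$ is at most $C_U|c|^\nu$. On the other hand, for any $F$ the inequality $|x_t-F(x_S)|\le\epsilon|c|^\nu$ confines $y_r$ to an interval of length $2\epsilon$ once the other coordinates are fixed. It therefore holds on a part of $U$ of volume at most $C'_U\epsilon$.

Choose a compact set of regular points that fills the cube up to volume $\delta/(2M)$, and cover it by finitely many sets $U$. Their predictors prove (a). The probability in (b) is at most $\delta/2+NM\epsilon\sum_UC'_U$, which is below $\delta$ for small $\epsilon$. ∎

Consider, for example, the embedding (2) with $m<\eta$ and $t=n+J$, and let $d=\gcd(J,\eta)$. The $m+1$ times form a sparse set by the proof of Theorem 2. They visit cyclically $\eta/d$ sites spaced $d$ apart, each at most $d$ times, so the queues never meet. Hence

$$\nu=\left\lfloor \frac{m\,\gcd(J,\eta)}{\eta}\right\rfloor .$$

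Every $\eta/d$ added coordinates gain one power of $c$, until the error drops to zero at $m=\eta$.

For $\eta=6$, $m=3$ and $J=1$, the rule gives $\nu=0,0,0,1,2,3$ at prediction times $s=1,\dots,6$, repeated with period 6. Forecasts first improve with $s$ and then oscillate. This is the qualitative behaviour found numerically in [9].

Measured time series are often stationary, and their coupling need not be small. Both features can be handled when $J$ divides $\eta$, as it does in the example of [9]. We now drop the analyticity of $g$. For the embedding (2) define the optimal error of a single predictor,

$$E_s=\inf_F\big\langle (x_{n+s}-F(x_S))^2\big\rangle^{1/2},$$

and for $1\le s\le J$ put

$$k=\lfloor mJ/\eta\rfloor,\qquad \nu=\max(0,\,s-J+k).$$

For $m<\eta$ this is again the parking number of $n+s$.

We call a continuous $g$ a *zigzag* if the real line has a locally finite partition into intervals, or *laps*, of length at most $1/8$, each mapped linearly onto $[0,1]$. By a *natural measure* we mean any weak limit point of the time averages of the ensemble that starts uniformly on $[0,1]^\eta$. For a zigzag and $0<c<1$ these orbits stay in $[0,1/(1-c)]$, so natural measures exist and are invariant.

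**Theorem 4.** *Let $J$ divide $\eta$, and let $c\ne0$ and $1\le s\le J$.*

*(a) Let $g$ be continuous and let $\mathbf z$ have any compactly supported distribution. If $m\ge\eta$, the state $(x_{n-\eta+1},\dots,x_n)$ is a single-valued function of $x_S$. If $m<\eta$, then*
$$E_s=|c|^{\nu}E_{s-\nu}. \tag{7}$$

*(b) Let $g$ be a zigzag, $0<c<1$ and $m<\eta$. Under every natural measure,*
$$\frac{c^{\nu}}{7}\le E_s\le\frac{c^{\nu}}{2(1-c)}. \tag{8}$$

*Proof.* (a) Solve (1) for its middle term:

$$x_{u-1}=\big[x_u-g(x_{u-\eta})\big]/c. \tag{9}$$

By repeated use of (9), a column of $l$ samples at times $u,u-\eta,\dots,u-(l-1)\eta$ yields the whole triangle $\Delta_l(u)$. In particular it yields the top row $x_u,\dots,x_{u-l+1}$.

The set $S$ consists of $\eta/J$ columns, with tops $n,n-J,\dots,n+J-\eta$. Each has length $k$ or $k+1$, and the last has length $k$. For $m=\eta$ their top rows make up the whole state. For $m<\eta$ the last top row contains $x_{n+s-\eta}$ whenever $J-k<s\le J$. For these $s$, the difference $x_{n+s}-cx_{n+s-1}$ is a function of $x_S$, so $E_s=|c|E_{s-1}$. Iteration gives (7).

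(b) By (7) we may assume $s\le J-k$, so that $\nu=0$. The upper bound holds because $x_{n+s}-c^sx_n$ lies in $[0,1/(1-c)]$.

For the lower bound we use a variation estimate of the kind introduced by Lasota and Yorke [15] and carried over to lattices by Keller and Künzle [16]. Start from the uniform ensemble. Along with the current state, record the *itinerary* $\ell$, that is, the laps of all samples that have left the state. For each $\ell$ the joint density $\rho_\ell$ is a constant on a convex polytope. For a coordinate $\zeta$ of the state put

$$V_\zeta=\tfrac12\sum_\ell\|\partial_\zeta\rho_\ell\|=\sum_\ell\int\max_\zeta\rho_\ell .$$

Here $\|\cdot\|$ is the total mass of a distributional derivative, and the integral runs over the other coordinates.

We claim that at all times $V\le2$ for the newest coordinate and $V\le4$ for the others. Initially all $V_\zeta=1$. One step of (1) consists of two operations.

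The first cuts the polytopes along the laps of the oldest coordinate $x$ and replaces $x$ by $y=g(x)$. This leaves $V$ unchanged for the other coordinates. A segment of length $L$ and density $h$ in the $x$ direction meets laps of total length at most $L+1/4$. A lap of length $\lambda$ produces a piece of density $h\lambda$. Summing and integrating gives $V_y\le1+V_x/4\le2$.

The second operation is the shear $y\mapsto y+cx'$, where $x'$ is the previously newest coordinate. It replaces $\partial_{x'}$ by $\partial_{x'}-c\,\partial_y$ and preserves the norms of the other derivatives. Hence $V_{x'}\le2+2c\le4$, and the claim follows.

Now take the state whose newest coordinate is $x_{n+s}$. The top rows found in (a) lie between the times $n+J-k-\eta+1$ and $n$. Since $s\le J-k$, they are among the other coordinates of this state. Given the itinerary, we can invert $g$ in $g(x_{u-\eta})=x_u-cx_{u-1}$ and recover each triangle from its top row. Thus $x_S$ is a function of the itinerary and of the coordinates other than $x_{n+s}$. For every predictor, the claim therefore gives

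$$\Pr\{|x_{n+s}-F(x_S)|\le\epsilon\}\le4\epsilon ,$$

and so

$$\big\langle (x_{n+s}-F(x_S))^2\big\rangle\ge\int_0^{1/4}2\epsilon\,(1-4\epsilon)\,d\epsilon=\frac1{48}>\frac1{49}.$$

This holds for every $n$, and hence for time averages. For bounded continuous $F$ it passes to weak limits. Such $F$ are dense in $L^2$ of the limiting law of $x_S$, which completes the proof. ∎

The constants in (8) do not depend on the delay, the lag or the embedding dimension.

Part (a) applies directly to the attractor studied in [9], where $c=0.3$, $\eta=6$, $J=2$ and $m=3$. It gives $E_2=0.3\,E_1$ exactly. The optimal errors in the two cases called deterministic and nondeterministic there differ by the coupling factor, and neither can vanish without the other.

Equation (9) also limits propagators defined only on an attractor. Let $g$ be locally Lipschitz, $c\ne0$, let $s$ divide $\eta$, and let $K$ be compact with $T(K)=K$. Suppose that $x_{S+s}$ is a Lipschitz function of $x_S$ on $K$, for some nonempty $S$. Iteration produces $\eta$ samples spaced $s$ apart, and (9) turns them into a later state. So $K$ is a Lipschitz image of a subset of $\mathbb R^{|S|}$, and its Hausdorff dimension is at most $|S|$. If the correlation dimension 4.85 reported in [9] is accepted, the three-dimensional subspace has no Lipschitz two-step propagator even on the attractor.

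Theorems 1–3, like the closure calculation in [9], concern open sets of states. On a fractal attractor fewer than $\eta$ coordinates may suffice, and we have not proved a positive lower bound on $E_s$ for the natural measure of the MGM itself.

The uncertainty of a deterministic delayed feedback can thus be read from the sampling times alone. Counting samples in triangles decides whether a forecast can be exact, and parking them on a ring gives the order of its error when it cannot. Both rules are the same for every nonmonotone analytic feedback, so they can be applied to a control loop of the form (1) whose delay is known and whose feedback function is not.
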